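\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf Exact finite flavor symmetry enforcing\\[2mm] universal soft supersymmetry breaking}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
We construct a renormalizable supersymmetric standard model in which CP and an exact finite flavor symmetry, an extension of $S_3\times S_3\times Z_2$ by cyclic groups, force the soft terms to be universal and real. At tree level, up to terms suppressed by the heavy flavor scale, all flavor changing mass insertions and all supersymmetric phases vanish for every value of the invariant soft parameters. Each Yukawa entry is proportional to a sum of two roots of unity. Any given masses and mixings are approximated with an error that falls exponentially with the number of gauge singlets. We also show that such discreteness is necessary: if the modulus of a CKM element depends on a continuous superpotential coupling, the left-right insertions cannot vanish identically in both quark sectors.
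\end{abstract}

\noindent PACS numbers: 12.60.Jv, 11.30.Hv, 11.30.Er, 12.15.Ff

\newpage

Soft supersymmetry breaking adds about a hundred parameters to the minimal supersymmetric standard model (MSSM) \cite{DS}. For generic values, superpartners near the TeV scale induce flavor changing neutral currents (FCNCs) and electric dipole moments far above the experimental limits \cite{fcnc}. This SUSY flavor problem has sharpened with time, and the limits now include $Br(\mu\to e\gamma)<1.5\times10^{-13}$ and $|d_e|<4.1\times10^{-30}\,e\,$cm \cite{exp}. The usual remedy is to postulate universality,
\begin{equation}
\tilde{\bf m}^2_\Psi=m_\Psi^2\,{\bf 1},\qquad T_f=A_fY_f,\qquad
A_f,\ \mu,\ B_\mu,\ M_{1,2,3}\ \mbox{real}.
\label{univ}
\end{equation}
Here $\Psi=Q,U,D,L,E$, and $Y_f$ and $T_f$ $(f=u,d,e)$ are the Yukawa and trilinear matrices. One would like (\ref{univ}) to follow from a symmetry, assuming only that supersymmetry breaking respects it.

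Nonabelian flavor symmetries go part of the way \cite{early}. Kobayashi, Kubo and Terao \cite{KKT} showed that an exact $S_3$, with an extra $Z_2$ for leptons, makes the mass insertions small. They remain nonzero there and in the later $Q_6$ models \cite{KIK,BKK}. Putting the families in triplets does not by itself remove them, because flavons correct the K\"ahler potential and acquire $F$-terms that misalign $T_f$ \cite{AS,RV}. In an $A_4$ lepton model these $F$-terms are aligned at leading order, but complete alignment needs tuned soft terms \cite{FHM}. They can be suppressed in a class of supergravity models \cite{AKMR}. Realistic triplet models leave calculable departures from universality \cite{DKL}, and non-invertible selection rules make the soft masses diagonal but not degenerate \cite{noninv}. A gauged $SU(3)^6$ gives minimal flavor violation in a limit where the flavon $F$- and $D$-terms are negligible \cite{KS}. Universality has also been derived from the additional requirement of finiteness \cite{finite}. To our knowledge, no finite symmetry has been shown to imply (\ref{univ}) together with realistic quark mixing.

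In this letter we show that one does. For each odd $n\ge5$ we give a renormalizable model with a finite flavor group, which together with CP is broken only spontaneously, at a scale $M$ far above the soft scale $\tilde m$. Its light fields are those of the MSSM. For {\em all} invariant soft terms, (\ref{univ}) holds at tree level up to corrections of order $\tilde m/M$. Given any matrices $Y_f^0$, a choice of vacuum and of one coupling per sector gives
\begin{equation}
|(Y_f-Y^0_f)_{ij}|\le\frac{\pi}{2^n-1}\,\max_{k,l}|(Y_f^0)_{kl}| .
\label{fit}
\end{equation}
We then prove that two features of the construction, irreducible families and a quantized CKM matrix, cannot be dispensed with. The model is large, and is meant as an existence proof. It borrows Higgs messengers \cite{CLPZ}, driving fields \cite{AF}, vacuum phases fixed at roots of unity \cite{AKLS} and the chain couplings of the supersymmetric clockwork \cite{KR}. The new step is to let the discrete choice of vacuum carry all the flavor information, so that no soft parameter can distinguish one Yukawa entry from another.

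We first define the model. Put $p=2^n-1$. The matter superfields are $Q_i,U_i,D_i,L_i,E_i$ and right-handed neutrinos $N_i$. We label by $s$ the 33 products
\begin{equation}
P_s=Q_iU_j,\quad Q_iD_j,\quad L_iE_j,\quad N_iN_j\ (i\le j).
\end{equation}
The first 27 form the charged sectors $f=u,d,e$. We write $H_f=H^U$ for $f=u$ and $H_f=H^D$ for $f=d,e$, and $H'_f$ for the other Higgs doublet. For each charged $s$ there is a doublet $\Phi_s$ with the hypercharge of $H_f$, and a partner $\bar\Phi_s$. For every $s$ there are gauge singlets $X_s$, $\bar X_s$ and
\[
a_{s\alpha,k},\quad \bar a_{s\alpha,k},\quad b_{s\alpha,k},\quad \bar b_{s\alpha,k}
\qquad(\alpha=1,2;\ k\in Z_n),
\]
which we call ring fields. A bar denotes an independent chiral superfield. Only the matter fields are odd under matter parity. The flavor group is
\begin{equation}
G=Z_p^{\,81}\rtimes(S_3\times S_3\times Z_2).
\end{equation}
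A charge under $Z_p^{81}$ is a vector of integers mod $p$. As a basis we take 15 vectors $e(\Psi_i)$ and 66 vectors $\beta_{s\alpha}$. The assignment is given in Table~1, where $q_s$ is minus the charge of $P_s$. The 33 vectors $q_s$ are distinct. The first $S_3$ permutes the family index of $Q,L,N$, the second permutes that of $U,D,E$, and $Z_2$ exchanges $\alpha=1,2$. The labels $s$ are permuted accordingly. They fall into five orbits: $u$, $d$, $e$, and the diagonal and off-diagonal neutrino entries. We also impose CP, so all parameters are real.\footnote{$G$ may be replaced by a subgroup free of $SU(3)_C$ and $SU(2)_L$ anomalies. Keep the elements that act trivially on the charges $R_3=\sum_i[2e(Q_i)+e(U_i)+e(D_i)]$ and $R_2=\sum_i[3e(Q_i)+e(L_i)]$. The permutations have unit determinant on the color triplets and antitriplets taken together, and on the weak doublets. No new term appears, because no product of three fields has charge $tR_3+t'R_2\neq0$. Indeed, $t\ne0$ would need six fields carrying $U$ or $D$ charge. If $t=0$, then $3t'\neq0$ because $n$ is odd, and one would need three fields carrying $Q$ charge and a fourth carrying $L$ charge.}

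\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
$\Psi_i$&$N_i$&$H^{U,D}$&$\Phi_s,\ X_s$&$a_{s\alpha,k}$&$b_{s\alpha,k}$\\ \hline
$e(\Psi_i)$&$-e(L_i)$&$0$&$q_s$&$2^k(q_s-\beta_{s\alpha})$&$2^k\beta_{s\alpha}$\\ \hline\hline
\end{tabular}
\caption{Charges under $Z_p^{81}$. A barred field has the opposite charge.}
\end{center}
\end{table}

The most general renormalizable superpotential is $W=W_Y+W_H+W_S$, where
\begin{align}
W_Y&=\sum_{s\ {\rm charged}}y_fP_s\Phi_s+y_\nu\sum_iL_iN_iH^U+\sum_{s\ {\rm neutrino}}h\,P_sX_s,
\label{WY}\\
W_H&=\mu_0H^UH^D+\sum_{s\ {\rm charged}}\left[\bar\Phi_s(M_f\Phi_s+\lambda_fX_sH_f)+\lambda'_f\bar X_s\Phi_sH'_f\right],
\label{WH}
\end{align}
and $W_S$ contains only singlets. Each coupling depends only on the orbit of $s$. The couplings are nonzero and otherwise arbitrary, with $\mu_0\sim\tilde m$ and all other supersymmetric masses of order $M$.

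To see that nothing is missing, assign to $Q,U,D,L,E$ the weights $0,-1,-1,\frac12,-\frac32$ mod $p$, and to $\beta_{s\alpha}$ the weight $0$. Every $q_s$ then has weight $1$. Consider monomials of degree at most three without ring fields. If there is no matter field, the weight requires equally many barred and unbarred factors among $X$ and $\Phi$. There is then at most one of each, and they must have the same $s$. This gives (\ref{WH}) and $\bar X_sX_s$. Otherwise there are exactly two matter fields, and gauge invariance allows only $P_s$ or $L_iN_j$. The charges then fix the third factor as in (\ref{WY}). Terms with ring fields are treated below, and they all belong to $W_S$.

Writing $W=\sum_rc_r{\cal O}_r$ as a sum of invariants, we take the general soft terms of the standard type,
\begin{equation}
{\cal L}_{\rm soft}=-\sum_\phi m_\phi^2|\phi|^2+\Big(\sum_rA_rc_r{\cal O}_r+\mbox{gaugino masses}+{\rm h.c.}\Big).
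\label{soft}
\end{equation}
No two fields have the same quantum numbers, so kinetic terms and scalar masses are diagonal, and they are constant on orbits. The real parameters $A_r$ and $m_\phi^2$ are otherwise independent. The $A_r$ amount to the replacement $c_r\to c_r(1+\theta^2A_r)$.

We postpone the analysis of $W_S$. It will show that there are vacua in which all singlets are heavy and, up to corrections of order $\tilde m/M$,
\begin{equation}
\langle X_s\rangle=\xi\,(1+\theta^2A_\xi)\,z_s,\qquad
\langle\bar X_s\rangle=(\bar\xi+\theta^2\bar F)\,z_s^*,\qquad
z_s=\zeta_{s1}+\zeta_{s2}.
\label{vev}
\end{equation}
The $\zeta_{s\alpha}$ are $p$-th roots of unity, which can be chosen independently. The constants $\xi\sim M$, $A_\xi\sim\tilde m$, $\bar\xi\sim\tilde m$ and $\bar F\sim\tilde m^2$ are real, and they depend only on the orbit of $s$. We write $z^f$ for the $3\times3$ matrix formed by the $z_s$ of a sector, and $\|z^f\|^2$ for the sum of their squared moduli.

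Next we derive the Yukawa matrices. Singlets do not mix with doublets before electroweak breaking, so the quadratic and cubic terms of the light fields are obtained by inserting (\ref{vev}). We then use the standard tree-level rule \cite{PD}: heavy chiral superfields are eliminated by solving $\partial W/\partial({\rm heavy})=0$, with $\theta$-dependent couplings, and substituting in the superpotential and the K\"ahler potential. The error is suppressed by $1/M$. The $\bar\Phi_s$ equation gives
\begin{equation}
\Phi_s=-\epsilon_f(1+\theta^2\hat A_f)\,z_sH_f,\qquad
\epsilon_f=\frac{\lambda_f\xi_f}{M_f},\qquad
\hat A_f=A_{\lambda_f}+A_{\xi_f}-A_{M_f}.
\label{Phi}
\end{equation}
The $\Phi_s$ equation makes $\bar\Phi_s$ of order $1/M$. One pair of doublets remains light, and the charged sectors contribute
\begin{align}
W_{\rm eff}&=-\sum_fy_f\epsilon_f\left[1+\theta^2(A_{y_f}+\hat A_f)\right]\sum_{s\in f}z_sP_sH_f+\mu(\theta)H^UH^D,
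\label{Weff}\\
\mu(\theta)&=\mu_0(1+\theta^2A_{\mu_0})-\sum_f\lambda_f'\epsilon_f\|z^f\|^2
\left[1+\theta^2(A_{\lambda'_f}+\hat A_f)\right](\bar\xi_f+\theta^2\bar F_f).
\label{mu}
\end{align}
The coefficient of $H^\dagger H$ in the K\"ahler potential, for $H=H^U$ or $H^D$, is
\begin{equation}
Z_H=1-\theta^2\bar\theta^2m_H^2+\sum_{f:\,H_f=H}\rho_f\,(1+\theta^2\hat A_f)(1+\bar\theta^2\hat A_f)(1-\theta^2\bar\theta^2m_{\Phi_f}^2),
\label{ZH}
\end{equation}
with $\rho_f=\epsilon_f^2\|z^f\|^2$. Let $\rho_H$ be the sum of the $\rho_f$ that appear in $Z_H$. After normalizing the Higgs fields,
\begin{equation}
Y_f=\eta_f\,z^f,\qquad \eta_f=-\frac{y_f\epsilon_f}{\sqrt{1+\rho_{H_f}}}.
\label{Y}
\end{equation}
We have not expanded in $\epsilon_f$, so the top quark needs no separate treatment.

This proves (\ref{fit}) as follows. Let $Y_{\max}$ be the largest modulus of an entry of $Y^0_f$. Each entry of $2Y_f^0/Y_{\max}$ has modulus at most $2$, and so is a sum of two phases. Each phase lies within $\pi/p$ of a $p$-th root of unity, and we take these roots for $\zeta_{s1}$ and $\zeta_{s2}$. Since $\rho_H$ does not involve $y_f$, we can choose $y_f$ so that $\eta_f=Y_{\max}/2$. The error in each entry is then at most $2\pi\eta_f/p$, which is (\ref{fit}). The same argument applies to the Majorana mass matrix $M_N$ of the $N_i$, built from the entries $h\xi z_s$. The seesaw gives $m_\nu\propto y_\nu^2M_N^{-1}$, so any invertible neutrino mass matrix can be approximated too. For $n=31$ we have $\pi/p<1.5\times10^{-9}$, to be compared with $m_u/m_t\sim10^{-5}$. The observed CP phase and reactor angle pose no difficulty.

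We turn to the sleptons and squarks. Each species $\Psi$ is a single orbit of $G$, so its soft mass matrix is proportional to the identity. These fields mix with no heavy field, and therefore this remains true after $G$ is broken. The $LL$ and $RR$ insertions vanish in every basis. For the trilinear terms, rescale each Higgs superfield so as to remove the $\theta^2$ and $\bar\theta^2$ components of $Z_H$. Equations (\ref{Weff}) and (\ref{ZH}) give
\begin{equation}
T_f=A_fY_f,\qquad
A_f=A_{y_f}+\hat A_f-\frac{1}{1+\rho_{H_f}}\sum_{f':\,H_{f'}=H_f}\rho_{f'}\hat A_{f'} .
\label{T}
\end{equation}
The complex numbers $z_s$ enter $A_f$, $\mu(\theta)$ and $Z_H$ only through $\|z^f\|^2$. Hence $A_f$, $\mu$ and $B_\mu$ are real, as are the gaugino masses. This establishes (\ref{univ}), given (\ref{vev}).

In particular, each left-right mass matrix, including its $\mu$ part, is a real multiple of the fermion mass matrix. Its flavor changing elements vanish, and so do the one-loop supersymmetric contributions to electric dipole moments. The corrections to (\ref{vev}) change the entries of $T_f$ by $O(\eta_f\tilde m^2/M)$. They leave insertions of order $m_3/M$, where $m_3$ is the largest fermion mass in the sector. Table~2 compares this with the earlier exact symmetries.

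\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline\hline
 & $S_3$ \cite{KKT} & $Q_6$ \cite{KIK} & $G$\\ \hline
$|(\delta^\ell_{12})_{LL}|$ & $4.8\times10^{-3}$ & $4.9\times10^{-3}$ & $0$\\
$|(\delta^\ell_{13})_{RR}|$ & $5.5\times10^{-2}$ & $5.9\times10^{-2}$ & $0$\\
$|(\delta^\ell_{12})_{LR}|$ & $5.1\times10^{-6}$ & $5.1\times10^{-6}$ & $O(m_\tau/M)$\\ \hline
$|(\delta^d_{12})_{LL}|$ & $3.8\times10^{-4}$ & $1.2\times10^{-4}$ & $0$\\
$|(\delta^d_{12})_{RR}|$ & $9.4\times10^{-3}$ & $1.7\times10^{-1}$ & $0$\\
$|(\delta^d_{23})_{RR}|$ & $2.3\times10^{-1}$ & $4.7\times10^{-1}$ & $0$\\
$|(\delta^d_{12})_{LR}|$ & $O(10^{-6})$ & $2.1\times10^{-5}$ & $O(m_b/M)$\\ \hline\hline
\end{tabular}
\caption{Tree-level mass insertions, without running. The numbers for $S_3$ and $Q_6$ multiply combinations of soft parameters of order one. Their $LR$ entries refer to 100 GeV sleptons and 500 GeV squarks.}
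\end{center}
\end{table}

The extra doublets cause no tree-level FCNCs either, a question that was left open for the model of \cite{KKT}. In each sector only the combination $\sum_sz_s^*\Phi_s$ and its partner mix with other doublets. It couples through $z^f$, which is diagonal in the fermion mass basis. The eight orthogonal combinations are degenerate. Their exchange gives the operator $\sum_{s\in f}|P_s|^2$ minus its component along $z^f$. The full sum is invariant under all unitary rotations of the families, so it also conserves flavor.

A large class of loop corrections is controlled in the same way. Set $y_\nu=0$ and replace the singlets by the background (\ref{vev}). Then (\ref{WY}), (\ref{WH}) and their soft terms are invariant under $U(3)^5$, if $\Phi_s$ and $z_s$ transform like Yukawa matrices. They are also invariant under CP combined with $z\to z^*$. To all orders in loops of gauge, matter and doublet fields, the soft terms are therefore covariant polynomials in $Y_f$ and $Y_f^\dagger$, with real coefficients that may depend on the norms $\|z^f\|$. This is minimal flavor violation \cite{MFV} with no new phase. In this approximation the three lepton numbers are conserved.

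It remains to derive (\ref{vev}). We need two facts about arithmetic mod $p=2^n-1$, in which binary addition carries cyclically. A sum of one, two or three powers of $2$ has between one and three nonzero digits, and so it is not zero. Also, $2^k+2^l$ is a power of $2$ only if $k=l$.

A ring field carries a nonzero multiple of its own $\beta_{s\alpha}$, which no other type of field carries. An invariant of degree at most three that contains ring fields thus contains two or three, all with the same $s$ and $\alpha$.

If it contains two, the $\beta$ charge allows only $\bar a_ka_k$, $\bar b_kb_k$, $a_kb_k$ and $\bar a_k\bar b_k$. Their charges are $0$, $0$, $2^kq_s$ and $-2^kq_s$. A third factor must be an $X$ or an $\bar X$, of weight $\pm1$. This leaves the two mass terms, $\bar X_sa_0b_0$ and $X_s\bar a_0\bar b_0$.

If it contains three, the weight shows that the numbers $\pm2^k$ of the $a$-type factors add up to zero. The $\beta$ charge then shows the same for the $b$-type factors. Neither type can occur just once, so all three factors have the same type $x$. The monomial is then $\bar x_{k+1}x_k^2$ or $x_{k+1}\bar x_k^2$. Hence
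\begin{align}
W_S&=\sum_s\Big\{\bar X_s\Big(M_XX_s-\kappa\sum_\alpha a_{s\alpha,0}b_{s\alpha,0}\Big)
+\kappa'X_s\sum_\alpha\bar a_{s\alpha,0}\bar b_{s\alpha,0}\nonumber\\
&\qquad\qquad+\sum_\alpha\left[R(a_{s\alpha})+R(b_{s\alpha})\right]\Big\},
\label{WS}\\
R(x)&=\sum_{k\in Z_n}\left[\bar x_{k+1}(m_{k+1}x_{k+1}-g_kx_k^2)+g'_k\,x_{k+1}\bar x_k^2\right].
\end{align}
The couplings may depend on $k$, on the type of ring and on the orbit of $s$. They cannot depend on $\alpha$ or on the position of $s$ in its orbit.

Every term of $W_S$ contains a barred field. With the barred fields, doublets and matter fields set to zero, the conditions for a supersymmetric vacuum reduce to
\begin{equation}
m_{k+1}x_{k+1}=g_kx_k^2,\qquad M_XX_s=\kappa\sum_\alpha a_{s\alpha,0}b_{s\alpha,0}.
\label{flat}
\end{equation}
Let $S$ be the cyclic shift $k\to k+1$. It is unitary, so $S-2$ is invertible, and the norm of the inverse is at most one for every $n$. The ring equations have a real solution $x_k=r_k\neq0$. The sign of $r_{k+1}$ is that of $g_k/m_{k+1}$, and the moduli solve
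\[
\ln|r_{k+1}|-2\ln|r_k|=\ln|g_k/m_{k+1}| .
\]
Each ring then has the $p$ solutions
\begin{equation}
x_k=r_k\,\zeta^{2^k},\qquad\zeta^p=1,
\label{ring}
\end{equation}
and different rings choose $\zeta$ independently. Let $\zeta_{s\alpha}$ be the product of the roots chosen by $a_{s\alpha}$ and $b_{s\alpha}$. Then $X_s=\xi z_s$ with $\xi=\kappa r^a_0r^b_0/M_X$.

These vacua have no light singlet. In the basis of unbarred and barred fields, the matrix of second derivatives of $W_S$ is
\[
\begin{pmatrix}0&J^T\\ J&*\end{pmatrix},
\]
where $J$ is the Jacobian of (\ref{flat}). The matrix $J$ is block triangular. Its diagonal blocks are $M_X$ and, after rescaling rows and columns, $S-2$. So $J$ is invertible, and the supersymmetric potential has a positive Hessian of order $M^2$. When the soft terms are added, each of these minima persists and moves by $O(\tilde m)$.

To find the auxiliary fields, put $\hat W=\sum_rA_rc_r{\cal O}_r$ and denote derivatives by subscripts. The exact stationarity conditions are
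\begin{equation}
F_\phi^*=-W_\phi,\qquad
\sum_{\phi'}W_{\phi\phi'}F_{\phi'}+\hat W_\phi=m_\phi^2\,\phi^* .
\label{stat}
\end{equation}
The barred fields are $O(\tilde m)$, and all $F$-terms are at most $O(\tilde mM)$. The second equation with $\phi$ unbarred, together with the invertibility of $J$, shows that the $F$-terms of the barred fields are only $O(\tilde m^2)$. Now take $\phi=\bar x_{k+1}$ and define $\gamma_k=F_{x_k}/x_k$. Keeping the terms of order $\tilde mM^2$ and dividing by $m_{k+1}x_{k+1}=g_kx_k^2$, we get
\begin{equation}
\gamma_{k+1}-2\gamma_k=A_{g_k}-A_{m_{k+1}} .
\label{gamma}
\end{equation}
The root $\zeta$ has dropped out. Equation (\ref{gamma}) has a unique solution, which is real and is the same for all rings of one type in one orbit. Both products $a_{s\alpha,0}b_{s\alpha,0}$ therefore have the same ratio of $F$-term to scalar value. The equation with $\phi=\bar X_s$ gives
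\begin{equation}
F_{X_s}=A_\xi\,\xi z_s,\qquad A_\xi=A_\kappa-A_{M_X}+\gamma_0^a+\gamma_0^b .
\end{equation}
This holds however closely the two roots in $z_s$ cancel. Finally, the two equations (\ref{stat}) with $\phi=X_s$ read, at leading order,
\[
M_X\bar X_s=-F_{X_s}^*,\qquad
M_XF_{\bar X_s}=m_X^2X_s^*-A_{M_X}M_X\bar X_s .
\]
So $\bar X_s$ and $F_{\bar X_s}$ are real, $s$-independent multiples of $z_s^*$ within each orbit. This completes the proof of (\ref{vev}), and with it of (\ref{univ}) and (\ref{fit}).

One may ask whether a simpler model could achieve the same. There are three obstructions.

First, suppose that the light $Q_i$ form a reducible representation, as in \cite{KKT,KIK,BKK}. Then $\tilde{\bf m}_Q^2$ may contain the projector on a proper invariant subspace. If the $LL$ insertions vanished in both quark sectors, this projector would be diagonal in both mass bases. Some elements of the CKM matrix $V$ would then be zero, contrary to observation.

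Second, $V$ cannot be continuously adjustable. Consider any model that reduces to the MSSM when massive chiral superfields are integrated out, for superpotential couplings $c_r\neq0$ in some open set. The quarks may mix with heavy fields. We assume that the symmetry allows each soft term $A_rc_r{\cal O}_r$, which is true of every symmetry that commutes with supersymmetry. Without soft terms the effective theory has holomorphic Yukawa matrices $\hat Y_f(c)$ and kinetic matrices $Z(c,c^*)$. Choose $Z=1$ at the point of interest, and put ${\cal D}=\sum_rA_rc_r\,\partial/\partial c_r$. The replacement $c_r\to c_r(1+\theta^2A_r)$, followed by the redefinition $\phi\to(1-\theta^2{\cal D}Z)\phi$, gives
\begin{equation}
T_u={\cal D}\hat Y_u-({\cal D}Z_Q)^T\hat Y_u-\hat Y_u\,{\cal D}Z_U-({\cal D}Z_{H^U})\hat Y_u,
\label{Tgen}
\end{equation}
and similarly for $T_d$. Compare this with the supersymmetric deformation $c_r\to c_r(1+tA_r)$, with $t$ real. It changes $Z$ by $t[{\cal D}Z+({\cal D}Z)^\dagger]$, and the redefinition $\phi\to(1-t\,{\cal D}Z)\phi$ restores $Z=1$ to first order. The canonical Yukawa matrices therefore obey
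\begin{equation}
\frac{dY_f}{dt}=T_f\qquad(f=u,d),
\label{deriv}
\end{equation}
with the same basis for $Q$ in both sectors. Trilinear terms were treated as derivatives with respect to a flavon in \cite{AS,RV}. In (\ref{deriv}) all heavy fields and kinetic terms are included. The relation also holds in the model of \cite{KKT}, for the mass matrices as functions of the Yukawa couplings at fixed Higgs VEVs.

Let $U_f$ diagonalize $Y_fY_f^\dagger$, with distinct eigenvalues $Y_i^2$, and let $\omega^f=U_f^\dagger\,dU_f/dt$. First-order perturbation theory gives, in the mass basis and for $i\ne j$,
\begin{equation}
\omega^f_{ij}=\frac{Y_j(T_f)_{ij}+Y_i(T_f)^*_{ji}}{Y_j^2-Y_i^2}.
\end{equation}
Up to complex conjugation $V=U_u^\dagger U_d$, so $dV/dt=V\omega^d-\omega^uV$. The diagonal elements of $\omega^f$ change only phases. Now $(\delta^f_{ij})_{LR}=\langle H_f\rangle(T_f)_{ij}/m_{\tilde q}^2$ for $i\neq j$. Let $\delta^f_{ij}$ be the larger of $|(\delta^f_{ij})_{LR}|$ and $|(\delta^f_{ji})_{LR}|$. We obtain
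\begin{equation}
\left|\frac{d|V_{ij}|}{dt}\right|\le m_{\tilde q}^2\left[
\sum_{l\ne i}\frac{|V_{lj}|\,\delta^u_{il}}{|m^u_i-m^u_l|}
+\sum_{l\ne j}\frac{|V_{il}|\,\delta^d_{lj}}{|m^d_l-m^d_j|}\right].
\label{bound}
\end{equation}
If the flavor changing $LR$ insertions vanish for all allowed $A_r$ throughout the open set, then every $|V_{ij}|$ is locally independent of every coupling. Complete alignment is thus possible only when the quark mixing is fixed by discrete data, as it is in (\ref{Y}).

Third, the number of singlets must grow with the accuracy. A cubic superpotential of $n_S$ singlets has at most $2^{n_S}$ isolated vacua, by B\'ezout's theorem. CKM matrices form a four-dimensional set. If the singlet vacua of one Lagrangian are to approximate all of them within $\varepsilon$, then $n_S\ge4\log_2(1/\varepsilon)-{\rm const}$. Our model has $n_S=33(8n+2)$ and $\varepsilon\sim2^{-n}$, so its growth is optimal up to a constant factor.

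The proposal of \cite{KKT} was that an exact discrete symmetry can soften the SUSY flavor problem. We have found that such a symmetry can remove the tree-level flavor and phase problems of the soft terms altogether, and that it can do so only if the CKM matrix is quantized. The price is considerable. The symmetry is broken by singlets at a high scale, not at the electroweak scale. There are 27 heavy pairs of doublets and, for $n=31$, 8250 heavy singlets. With $M=2\times10^{16}$ GeV and $\alpha_2^{-1}(M)=24$, the one-loop Landau pole of $SU(2)_L$ lies at $M\exp(48\pi/28)\simeq4\times10^{18}$ GeV. The mass hierarchies are accommodated but not explained, and we offer no mechanism that selects the realistic local minimum. We have not computed the effects of singlet loops, of $y_\nu$ in loops or of nonrenormalizable operators, and the strong CP problem is not addressed. The counting bound leaves room for a much smaller model aimed only at the observed mixing. By (\ref{bound}), any such model must also fix the CKM matrix discretely.

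\end{document}
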